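\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\eo}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\fit}{\operatorname{fit}}

\title{Bootstrap inference in convex regression under heteroscedasticity:\\ pointwise intervals and simultaneous bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least squares estimator of a convex regression function has a non-normal limit law at a point. Guntuboyina and Sen conjectured that a suitably smoothed bootstrap gives valid pointwise inference for this estimator. They also expected that resampling pairs, or resampling residuals around the estimator itself, does not. We prove all three statements, and we show that the positive one holds simultaneously over an interval. Our procedure is a paired bootstrap whose estimating function is recentred at a smooth pilot, following a device introduced for functional linear models by Yeon, Dai and Nordman. It consistently estimates the distribution of the maximal error of the least squares estimator. The resulting confidence bands have asymptotically exact coverage and width $O_p\{(\log n/n)^{2/5}\}$. The errors need four moments, and neither their variance nor the design density has to be continuous. No limit distribution enters the proofs, which rest on a local stability inequality for convex fits and an anti-concentration bound for their maximal error.
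\end{abstract}

\noindent\textbf{Keywords:} Anti-concentration; Bias correction; Bootstrapping pairs; Confidence band; Shape-restricted regression.

\section{Introduction}

Least squares estimation of a convex regression function goes back to Hildreth \cite{Hil} and needs no smoothing parameter. At a point of positive curvature, the estimator converges at the rate $n^{-2/5}$ \cite{Mam}. Its limit law is a functional of integrated Brownian motion \cite{GJW,GhS}, with a scale that depends on the curvature, the design density and the error variance. Pointwise inference has been developed through likelihood ratios \cite{Doss} and through a pivot based on the length of the fitted linear piece \cite{DHS}.

For monotone functions, the behaviour of the bootstrap is well understood. Resampling the data fails, while smoothed or reshaped versions succeed \cite{Kos,SBW,CJN,GJ}. These analyses use the description of the monotone estimator as the slope of a convex minorant, which has no counterpart under convexity. In their survey, Guntuboyina and Sen \cite{GS} conjectured that a suitably smoothed bootstrap yields valid pointwise intervals in convex regression. They added that the bootstrap of pairs and the residual bootstrap based on the least squares estimator should both be inconsistent. We know of no earlier proof of these statements.

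Less is known about simultaneous inference. The maximal error of the estimator on an interior interval is $O_p\{(\log n/n)^{2/5}\}$ \cite{DFJ}, but no distributional approximation for it seems to be available. In the monotone case there is a Gumbel limit \cite{DKL}. The multiscale bands of D\"umbgen \cite{Dum} have at least nominal coverage for every convex function; see \cite{DV} for a recent development. Such bands are not centred at the least squares estimator, and they are not designed to attain the nominal level at a strictly convex function.

Our starting point is an idea of Yeon, Dai and Nordman \cite{YDN}. In a functional linear model, they observed that a regularized pilot estimator does not solve the expected estimating equation of the paired bootstrap. Building on \cite{Sho}, they subtracted the discrepancy from the equation. The pilot then becomes the exact bootstrap parameter, and it may be chosen smoother than the estimator under study. Convex regression needs this freedom, because the sampling law depends on a curvature that the piecewise linear fit does not have.

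We show that the recentred paired bootstrap is consistent, in Kolmogorov distance, for the largest error of the least squares estimator over any subset of an interior interval. A single point gives the conjectured pointwise validity. The whole interval gives what we believe are the first asymptotically exact bands centred at this estimator. The smoothed residual bootstrap is covered as well when the error variance is constant. We also prove that the bootstrap fails if either the recentring or the smoothing is omitted, which settles the two negative statements in \cite{GS}.

Section~\ref{s:model} describes the model and the resampling schemes. Section~\ref{s:dist} gives a Gaussian approximation, the consistency theorem and the failure of the naive methods. Confidence bands appear in Section~\ref{s:band} and concluding remarks in Section~\ref{s:end}. All proofs are in the Appendices.

\section{Description of the model and bootstrap}\label{s:model}

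\subsection{Convex regression under heteroscedasticity}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ with
\[
Y=f(X)+\e,\qquad \eo[\e|X]=0,\qquad \sigma^2(x)=\eo[\e^2|X=x].
\]
The regressor has distribution $P$ on $[0,1]$, and $P_n$ is its empirical distribution. The least squares estimator (LSE) $\hat f$ minimizes $\sum_i\{Y_i-g(X_i)\}^2$ over convex functions $g$. Here and for all other fits, the unique fitted values are interpolated and extrapolated linearly.

Fix closed intervals $J$ and $N\subset(0,1)$, with $J$ in the interior of $N$. The interval $J$ may be a single point. For a constant $C_0\ge1$, we assume the following.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item $P$ has a density $p$ with $C_0^{-1}\le p\le C_0$ on $[0,1]$.
\item $\sigma^2(x)\ge C_0^{-1}$ and $\eo[\e^4|X=x]\le C_0$ for all $x$.
\item $f$ is convex and bounded on $[0,1]$, and $f''$ exists and is continuous and positive on $N$.
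\end{enumerate}

Put $h=n^{-1/5}$. Let $S$ be a nonempty subset of $J\times\{-1,1\}$, and let $\rho$ be a weight function with $C_0^{-1}\le\rho\le C_0$. Both are nonrandom and may depend on $n$. We study
\begin{equation}\label{e:T}
T_n=T(\hat f-f),\qquad\text{where}\quad T(v)=h^{-2}\sup_{(x,s)\in S}s\,\rho(x)v(x).
\end{equation}
With $\rho=1$, the choice $S=\{(x_0,1)\}$ gives $n^{2/5}\{\hat f(x_0)-f(x_0)\}$, and $S=J\times\{-1,1\}$ gives $n^{2/5}\sup_J|\hat f-f|$.

\subsection{Paired bootstrap procedure}

Write $\pr^*$ and $\eo^*$ for probability and expectation given the data. A paired bootstrap attaches a random weight $M_i$ to the $i$th pair. The naive bootstrap estimator is
\begin{equation}\label{e:naive}
\hat f^*_{naive}=\operatorname*{argmin}_{g\ \mathrm{convex}}\ \sum_{i=1}^nM_i\{Y_i-g(X_i)\}^2 .
\end{equation}
Drawing pairs with replacement corresponds to multinomial weights.

Suppose that a convex pilot estimator $\tilde f$ is to play the role of $f$, and let $\tilde\e_i=Y_i-\tilde f(X_i)$. The estimating function of \eqref{e:naive} in a direction $v$ is $n^{-1}\sum_iM_i\{Y_i-g(X_i)\}v(X_i)$. At $g=\tilde f$, its bootstrap mean is
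\[
\hat U(v)=\frac1n\sum_{i=1}^n\tilde\e_i\,v(X_i),
\]
whereas the original estimating function has mean zero at $f$. Because of the constraint, $\hat U$ does not vanish even for $\tilde f=\hat f$. As in \cite{YDN}, we subtract it. The \emph{recentred paired bootstrap} (PB) estimator is
\begin{equation}\label{e:PB}
\hat f^*=\operatorname*{argmin}_{g\ \mathrm{convex}}\ \Big[\frac1{2n}\sum_{i=1}^nM_i\{Y_i-g(X_i)\}^2+\hat U(g)\Big].
\end{equation}
In \eqref{e:PB}, the $M_i$ are independent of the data and are i.i.d.\ and positive, with mean one, variance one and a finite third moment. Standard exponential weights qualify. Positivity ensures that the minimum exists: $\hat f^*$ is the convex regression of $Y_i-\tilde\e_i/M_i$ on $X_i$ with weights $M_i$.

We also consider the \emph{residual bootstrap} (RB), always under the additional assumption that $\sigma^2$ is constant. Here $\hat f^*$ is the LSE computed from $(X_i,\tilde f(X_i)+\e_i^*)$, and the $\e_i^*$ are drawn with replacement from the residuals $Y_j-\hat f(X_j)$. These residuals sum to zero. For both schemes, the bootstrap statistic is
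\[
T_n^*=T(\hat f^*-\tilde f).
\]

\section{Distributional results under heteroscedasticity}\label{s:dist}

Section~\ref{s:gauss} compares $T_n$ with its counterpart in a Gaussian model. Section~\ref{s:cons} states the consistency of the bootstrap, and Section~\ref{s:fail} treats the naive methods. Section~\ref{s:disc} discusses the arguments.

\subsection{A Gaussian approximation}\label{s:gauss}

Under (A1)--(A3), $T_n$ need not converge in distribution, so we approximate it at each sample size. Let $z_i$ be the $(i/n)$-quantile of $P$, with $z_0=0$ and $z_n=1$. Put $V(x)=\int_0^x\sigma^2dP$. For a standard Brownian motion $B$, define
\begin{equation}\label{e:ref}
y_i^\circ=f(z_i)+\e_i^\circ,\qquad \e_i^\circ=B(nV(z_i))-B(nV(z_{i-1})),\qquad i=1,\dots,n.
\end{equation}
The errors are independent and normal, with variances $\sigma_i^2\in[C_0^{-1},C_0]$. Let $f^\circ$ be the LSE from $(z_i,y_i^\circ)$, and let $T_n^\circ=T(f^\circ-f)$.

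\begin{thm}\label{t:gauss}
Suppose that (A1)--(A3) hold. Then, as $n\to\infty$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\sup_J|\hat f-f|=O_p\{(\log n/n)^{2/5}\}$;
\item $\sup_{y\in\R}\pr(|T_n^\circ-y|\le n^{-c})\to0$ for every $c>0$;
\item $\sup_{y\in\R}|\pr(T_n\le y)-\pr(T_n^\circ\le y)|\to0$.
\end{enumerate}
\end{thm}

The rate in (i) is that of \cite{DFJ}; we include it because it comes out of the proof. Parts (ii) and (iii) are the basis for the bootstrap theory.

\subsection{Consistency of the paired bootstrap}\label{s:cons}

The pilot has to estimate the curvature, although a slow rate is enough.
\begin{enumerate}[label=(P),itemsep=0pt]
\item $\tilde f$ is convex and $\sup_{[0,1]}|\tilde f|=O_p(1)$. On a neighbourhood of $J$, it is twice continuously differentiable, with $\sup|\tilde f-f|=O_p(n^{-1/8})$ and $\sup|\tilde f''-f''|=O_p(n^{-c_0})$ for some $c_0>0$.
\end{enumerate}

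\begin{thm}\label{t:boot}
Suppose that (A1)--(A3) and (P) hold. Then the PB satisfies
\[
\sup_{y\in\R}\big|\pr^*(T_n^*\le y)-\pr(T_n\le y)\big|\xrightarrow{\ \pr\ }0 .
\]
If $\sigma^2$ is constant, the same is true of the RB.
\end{thm}

For $S=\{(x_0,1)\}$, Theorem~\ref{t:boot} proves the conjecture of \cite{GS} on the smoothed bootstrap. A suitable pilot can be obtained from the LSE itself.

\begin{eg}\label{x:pilot}
Suppose also that $f''$ is H\"older continuous on $N$. Let $K$ be a smooth symmetric probability density supported in $[-1,1]$, and let $b=n^{-\beta}$ with $1/16\le\beta<1/5$. On a closed neighbourhood of $J$ in the interior of $N$, put $\tilde f(x)=\int\hat f(x-bt)K(t)\,dt$. Extend $\tilde f$ to $[0,1]$ by its tangents at the two endpoints. Then (P) holds; see Appendix~\ref{a:eg}.
\end{eg}

\subsection{Limitations of the naive bootstrap}\label{s:fail}

The next result shows that neither the recentring nor the smoothing can be dropped, even at one point.

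\begin{thm}\label{t:fail}
Suppose that (A1)--(A3) hold. Let $x_0\in J$ and $T(v)=h^{-2}v(x_0)$. Let $T_n^\dagger$ be either
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $T(\hat f^*_{naive}-\hat f)$, with multinomial weights or with the i.i.d.\ weights of \eqref{e:PB}; or
\item $T(\hat f^*-\hat f)$, where $\hat f^*$ is the PB or RB estimator with $\tilde f=\hat f$.
\end{enumerate}
Then there is no subsequence along which the L\'evy distance between the bootstrap law of $T_n^\dagger$ and the law of $T_n$ tends to zero in probability. The same therefore holds for the Kolmogorov distance.
\end{thm}

The two failures have one cause. The bootstrap law of the refitted value is insensitive to changes of the responses that are small in Euclidean norm. The centring $\hat f(x_0)$ is not: with probability bounded away from zero, an arbitrarily small change of this kind moves it by at least $h^2/2$. The law of the difference must then depend on the sample.

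\subsection{Theoretical discussion}\label{s:disc}

Combining a coupling with an anti-concentration bound, in place of an extreme value limit, is the strategy of Chernozhukov, Chetverikov and Kato \cite{CCK}. Their bound concerns suprema of Gaussian processes. It does not apply here, since $f^\circ-f$ is a nonlinear function of the Gaussian errors and has no explicit formula.

Two arguments take its place. Lemma~\ref{l:stab} shows that the fit at a point is almost determined by partial sums of the errors near that point. It is an energy estimate of Caccioppoli type (cf.~\cite{Gia}) for the twice integrated residuals. Theorem~\ref{t:gauss}(ii) is then obtained by shifting the errors near the location of the maximum and counting how often the shifted configurations can coincide. Perturbations of this kind are a known source of lower bounds on fluctuations (cf.~\cite{Cha}). The preliminary bounds in Lemma~\ref{l:apriori} are a deterministic version of arguments in \cite{Mam,GJW,DFJ}.

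\section{Simultaneous confidence bands}\label{s:band}

Take $S=J\times\{-1,1\}$ and $\alpha\in(0,1)$. Let $\hat c$ be the $(1-\alpha)$-quantile of the bootstrap law of $T_n^*$.

\begin{cor}\label{c:band}
Under the assumptions of Theorem~\ref{t:boot},
\[
\pr\Big(|\hat f(x)-f(x)|\le h^2\hat c/\rho(x)\ \text{ for all }x\in J\Big)\to1-\alpha ,
\]
and $h^2\hat c=O_p\{(\log n/n)^{2/5}\}$.
\end{cor}

For $J=\{x_0\}$, this is a symmetrized pointwise interval. The procedure uses no estimate of $p$ or $\sigma^2$.

\begin{rem}
The scale of the pointwise limit suggests the weight $\rho=\{p^2/(\sigma^4f'')\}^{1/5}$. One may replace $\rho$ in both $T_n$ and $T_n^*$ by an estimator with $\sup_J|\hat\rho-\rho|=O_p(n^{-c})$ for some $c>0$. This changes the two statistics by $O_p(n^{-c}\log n)$, which is negligible by Theorem~\ref{t:gauss}(ii).
\end{rem}

\section{Concluding remarks}\label{s:end}

Recentring the paired bootstrap at a smooth pilot gives valid pointwise and simultaneous inference for the convex LSE under heteroscedasticity. Omitting either ingredient makes the bootstrap inconsistent at every interior point of positive curvature.

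Our guarantees are asymptotic and concern a fixed function with $f''>0$ near $J$. They are not uniform over all convex functions, unlike those of \cite{Dum}, and they exclude the boundary of the design. Theorem~\ref{t:boot} does not cover multinomial weights, for which the criterion in \eqref{e:PB} can be unbounded below. We have not studied finite-sample coverage or the best choice of the pilot bandwidth.

\appendix

\section{On the stability of convex fits}\label{a:stab}

This appendix is deterministic. For a signed measure $\mu$ and an interval $A$, let
\[
\|\mu\|_A=\sup\{|\mu(I)|:I\subset A\text{ an interval}\},\qquad \|\mu\|=\|\mu\|_{[0,1]}.
\]
Summation by parts bounds $|\int_Av\,d\mu|$ by $\|\mu\|_A$ times the sum of $\sup_A|v|$ and the variation of $v$ on $A$. The variation of a convex function is at most $4\sup|v|$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

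An \emph{input} $(F,Q,\mu)$ consists of a convex function $F$, a positive measure $Q$ with finite support in $[0,1]$, and a signed measure $\mu$ carried by that support. Let $g=\fit(F,Q,\mu)$ minimize
\[
\tfrac12\int(g-F)^2dQ-\int g\,d\mu
\]
over convex functions. Thus $g$ is the convex regression of $F+d\mu/dQ$ with weights $Q$. We call $Q$ \emph{regular} if $\|Q-P\|\le n^{-2/5}$. Define
\[
e=g-F,\qquad R=\mu-eQ,\qquad u(t)=\int(x-t)_+\,dR(x).
\]
The \emph{knots} of $g$ are its points of slope change, together with the two extreme support points of $Q$. Perturbing $g$ by linear functions and by hinge functions gives the usual conditions
\begin{equation}\label{e:kkt}
u''=R,\qquad u\le0\ \text{ on }\R,\qquad u=0\ \text{ at every knot}.
\end{equation}

At a knot $a$ the function $u$ is maximal, so $u'(a-)\ge0\ge u'(a+)$. Hence, for knots $a<b$,
\begin{equation}\label{e:mass}
R((a,b))\ge0\ge R([a,b]).
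\end{equation}
Moreover, if $\Delta$ is convex on $[a,b]$ with $\Delta(a)\ge0$ and $\Delta(b)\ge0$, then
\begin{equation}\label{e:test}
\int_{[a,b]}\Delta\,dR\le0.
\end{equation}
To see this, replace $\Delta$ by its linear interpolant at the support points. The integral then equals $\Delta(b)u'(b+)-\Delta(a)u'(a-)+\int_{(a,b)}u\,d\Delta'$, and each term is nonpositive.

\begin{lem}\label{l:apriori}
Let $C_1\ge1$ and $d>0$. There are constants $\theta,C>0$, depending only on $C_0,C_1,d$, for which the following holds when $n$ is large. Suppose that $|F|\le C_1$ on $[0,1]$, that $F''$ is continuous with $C_1^{-1}\le F''\le C_1$ on $[x-d,x+d]\subset(0,1)$, and that $Q$ is regular. If $n^{-1/3}\le G\le d/40$ and
\begin{equation}\label{e:noise}
\|\mu\|_{[x-r,x+r]}\le\theta r^3\qquad\text{for all }r\ge G,
\end{equation}
then $|e(x)|\le CG^2$, $|e'(x\pm)|\le CG$ and $|u(x)|\le CG^4$.
\end{lem}

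\begin{proof}
By regularity, $c|I|\le Q(I)\le C|I|$ for all intervals $I\subset[0,1]$ with $|I|\ge G/5$. Also, the extreme knots lie outside $I_0=[x-20G,x+20G]$.

We first show that consecutive knots $a<b$ with $[a,b]\cap I_0\neq\emptyset$ satisfy $\ell=b-a\le G$. Suppose that $\ell>G$. Let $\Delta$ be $F$ minus its projection onto linear functions in $L^2(Q|_{[a,b]})$. Then $\Delta(a)\ge0$. Indeed, if $\Delta(a)<0$, convexity gives a point $t>a$ with $\Delta(z)(z-t)\ge0$ on $[a,b]$, and the inequality is strict at the atom $z=a$. This contradicts orthogonality. Likewise $\Delta(b)\ge0$. Since $g$ is linear on $[a,b]$, \eqref{e:test} yields
\begin{equation}\label{e:gap}
\int_{[a,b]}\Delta^2dQ\le-\int_{[a,b]}\Delta\,d\mu\le5\sup_{[a,b]}|\Delta|\cdot\theta(21\ell)^3 .
\end{equation}

On $[a,b]$, the function $F$ is within $C\ell^2$ of a linear function. This follows from Taylor's formula if $\ell\le d/2$, and from boundedness otherwise. The projection is bounded in the supremum norm because $Q$ is regular, so $\sup_{[a,b]}|\Delta|\le C\ell^2$.

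Next, $[a,b]$ contains an interval of length $\min(\ell,d/2)\ge c\ell$ on which $\Delta''\ge C_1^{-1}$. Split it into five equal parts. A second divided difference shows that $|\Delta|\ge c\ell^2$ throughout the first, the third or the fifth part. Thus the left side of \eqref{e:gap} is at least $c\ell^5$, while the right side is at most $C\theta\ell^5$. For small $\theta$ this is a contradiction.

Every closed subinterval of $I_0$ of length $4G$ therefore contains knots $a<b$ with $b-a\ge2G$. By \eqref{e:mass} and \eqref{e:noise},
\[
\int_{(a,b)}e\,dQ\le CG^3,\qquad \int_{[a,b]}e\,dQ\ge-CG^3 .
\]
By continuity, $|e|\le CG^2$ at some point of $[a,b]$. We obtain such a point in each of the four intervals $x\pm[10G,14G]$ and $x\pm[16G,20G]$. The function $e(t)+C_1(t-x)^2/2$ is convex on $I_0$, so its slopes on $[x-10G,x+10G]$ lie between those of the two outer secants. This gives $|e'|\le CG$ and $|e|\le CG^2$ there.

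Finally, $x$ lies between two knots $a<b$ at distance at most $G$. The function $u$ vanishes at both, and the oscillation of $u'$ between them is at most $\|R\|_{[a,b]}\le CG^3$. Hence $|u(x)|\le CG^4$.
\end{proof}

Put $G_n=(\log n/n)^{1/5}$. We call an input \emph{controlled}, with constant $C_1$, if $|F|\le C_1$ on $[0,1]$, $F''$ is continuous with $C_1^{-1}\le F''\le C_1$ on $N$, $Q$ is regular, and
\begin{equation}\label{e:ctrl}
\|\mu\|\le n^{-1/10},\qquad \|\mu\|_I\le C_1G_n^2|I|\quad\text{for all intervals }I\subset N\text{ with }|I|\ge G_n .
\end{equation}
Then \eqref{e:noise} holds with $G$ a large multiple of $G_n$, uniformly for $x$ in any compact subinterval of the interior of $N$. On such a subinterval, Lemma~\ref{l:apriori} gives $|e|\le CG_n^2$ and, for large $n$,
\begin{equation}\label{e:tame}
|e|\le h^2\log n,\qquad |e'|\le h\log n,\qquad |u|\le h^4\log n .
\end{equation}

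\begin{lem}\label{l:stab}
Let $1\le L\le n^{1/30}$ and $I=[x-2Lh,x+2Lh]\subset(0,1)$. Consider two inputs $(F_j,Q_j,\mu_j)$, $j=1,2$. Suppose that $Q_j$ is regular, that $F_j''$ is continuous with $0\le F_j''\le C_1$ on $I$, and that both fits satisfy \eqref{e:tame} on $I$. If
\[
\|\mu_1-\mu_2\|_I\le h^3L^{-6}\qquad\text{and}\qquad\sup_I|F_1''-F_2''|\le L^{-6},
\]
then $|e_1(x)-e_2(x)|\le Ch^2L^{-1}\log n$, where $C$ depends only on $C_0$ and $C_1$.
\end{lem}

\begin{proof}
Measure position as $x+ht$. Divide $F_j,g_j,e_j$ by $h^2$, $u_j$ by $h^4$, $\mu_j$ by $h^3$, and $Q_j,P$ by $h$. This preserves \eqref{e:kkt} and the bounds on $p$ and $F_j''$. Now $I=[-2L,2L]$, and $|e_j|,|e_j'|,|u_j|\le\Lambda=\log n$. Also, $\|\mu_1-\mu_2\|_I$ and $\|Q_j-P\|_I$ are at most $L^{-6}$.

Put $v=e_1-e_2$ and $u=u_1-u_2$. Then $u''=-vP+m$, where
\[
m=\mu_1-\mu_2-e_1(Q_1-P)+e_2(Q_2-P),\qquad \|m\|_I\le C\Lambda L^{-5}.
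\]
Integrating $m$ twice from the origin gives $w$ with $w''=m$ and $|w|\le C\Lambda L^{-4}$ on $I$. The function $U=u-w$ satisfies
\[
U''=-pv,\qquad |U|\le C\Lambda\quad\text{on }I.
\]

Let $\zeta$ be smooth and supported inside $I$, with $0\le\zeta\le1$, $\zeta=1$ on $[-L,L]$, $|\zeta'|\le C/L$ and $|\zeta''|\le C/L^2$. Set $\eta=\zeta^4$ and $\nu_j=g_j''\ge0$. By \eqref{e:kkt},
\[
u\,(\nu_1-\nu_2)=-u_1\nu_2-u_2\nu_1\ge0 .
\]
The measure $v''=\nu_1-\nu_2-(F_1''-F_2'')\,dt$ has total variation at most $C\Lambda L$ on the support of $\eta$, because $e_j'$ and $F_j''$ are bounded. Therefore
\begin{equation}\label{e:low}
\int\eta U\,dv'\ \ge\ -\int\eta|u|\,|F_1''-F_2''|\,dt-\int\eta|w|\,|dv'|\ \ge\ -C\Lambda^2L^{-3}.
\end{equation}

For an upper bound, write $A=\|\zeta^2v\|_2$, $D=L^{-1}\|\zeta U'\|_2$ and $E=L^{-2}\|U\|_2$, with norms in $L^2(I)$. Two integrations by parts give
\[
\int\eta U\,dv'=-\int\eta pv^2+\int(2\eta'U'+\eta''U)v\le-C_0^{-1}A^2+CA(D+E).
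\]
The identity $\int\zeta^2U'^2=\int\zeta^2pUv-2\int\zeta\zeta'UU'$ gives $D^2\le CE(A+D)$, and so $D^2\le C(EA+E^2)$. By Young's inequality,
\[
\int\eta U\,dv'\le-(2C_0)^{-1}A^2+CE^2 .
\]
Since $E^2\le C\Lambda^2L^{-3}$, comparison with \eqref{e:low} yields $A^2\le C\Lambda^2L^{-3}$.

Finally, $v$ is $2\Lambda$-Lipschitz and $|v(0)|\le2\Lambda$. Thus $|v|\ge|v(0)|/2$ for $|t|\le|v(0)|/(4\Lambda)\le1/2$, so that $A^2\ge|v(0)|^3/(8\Lambda)$. We conclude that $|v(0)|\le C\Lambda/L$.
\end{proof}

\section{On establishing the Gaussian approximation}\label{a:gauss}

Write $\mu_\xi=n^{-1}\sum_i\xi_i\delta_{X_i}$ for any variables $\xi_i$. Let $Q^\circ=n^{-1}\sum_i\delta_{z_i}$ and $\mu^\circ=n^{-1}\sum_i\e_i^\circ\delta_{z_i}$. Then
\[
\hat f=\fit(f,P_n,\mu_\e),\qquad f^\circ=\fit(f,Q^\circ,\mu^\circ).
\]
The measure $Q^\circ$ is regular, and so is $P_n$ with probability tending to one. A union bound over pairs of design points shows that, with probability tending to one,
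\begin{equation}\label{e:mod}
\|\mu^\circ\|_I\le C\sqrt{|I|\log n/n}\qquad\text{for all intervals }I\text{ with }|I|\ge h .
\end{equation}
This implies \eqref{e:ctrl}. When the constant $C_1$ of a random input is only $O_p(1)$, we argue on events of probability arbitrarily close to one on which it is bounded. We also shrink $N$ finitely many times without changing notation.

We use Sakhanenko's theorem \cite{Sak} (see also \cite{Shao}) in the following form. Independent centred variables $\xi_i$ can be coupled with independent centred normal variables $\xi_i'$ of the same variances so that
\[
\eo\max_k\Big|\sum_{i\le k}(\xi_i-\xi_i')\Big|^3\le C\sum_i\eo|\xi_i|^3,
\]
with a universal constant $C$.

\begin{lem}\label{l:couple}
Let $\mathcal F$ be a $\sigma$-field for which the $X_i$ are measurable. Given $\mathcal F$, let the $\xi_i$ be independent and centred, with variances $v_i$. Suppose that
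\[
\sum_iv_i=O_p(n),\qquad \sum_{X_i\in N}\eo[|\xi_i|^3|\mathcal F]=O_p(n),\qquad \|\mu_v-\sigma^2P\|_N=O_p(n^{-1/4}).
\]
Then, on an enlarged probability space, there is a copy of $\mu^\circ$ that is independent of $\mathcal F$ and satisfies
\[
\|\mu_\xi-\mu^\circ\|_N=o_p(h^3n^{-1/50}).
\]
Moreover, $\mu_\xi$ satisfies \eqref{e:ctrl} with probability tending to one.
\end{lem}

\begin{proof}
Order the points $X_i\in N$, and apply Sakhanenko's theorem conditionally on $\mathcal F$. The partial sums of the $\xi_i$ and of the $\xi_i'$ then differ by $O_p(n^{1/3})$.

Realize the $\xi_i'$ as consecutive increments of a Brownian motion $B$, starting at time $nV(\min N)$. The conditional law of $B$ given $\mathcal F$ is Wiener measure, so $B$ is independent of $\mathcal F$. Use this $B$ in \eqref{e:ref}. For an interval $I\subset N$, both $n\mu_{\xi'}(I)$ and $n\mu^\circ(I)$ are increments of $B$. Their time endpoints are $O_p(n)$ and differ by $O_p(n^{3/4})$, uniformly in $I$. The modulus of continuity of $B$ gives
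\[
\|\mu_\xi-\mu^\circ\|_N=O_p\big(n^{-2/3}+n^{-5/8}\sqrt{\log n}\big)=o_p(h^3n^{-1/50}).
\]
The last assertion follows from \eqref{e:mod} and from Kolmogorov's inequality, which gives $\|\mu_\xi\|=O_p(n^{-1/2})$.
\end{proof}

From now on, let
\[
L=n^\kappa\quad\text{with }0<\kappa\le1/300,\qquad \delta=L^{-3/4}.
\]
Then $n^{-1/50}\le L^{-6}$, $L^{-1}\log n=o(\delta)$ and $\delta\sqrt L\log n\to0$.

\begin{proof}[Proof of Theorem~\ref{t:gauss}(ii)]
Since $\kappa$ can be arbitrarily small, it suffices to show that $\sup_y\pr(|T_n^\circ-y|\le\delta)\to0$. We regard all statistics as functions of the error vector $\e^\circ\in\R^n$.

Cover $J$ by consecutive intervals $J_b$ of length $Lh$, and let $J_b^+$ be the closed $2Lh$-neighbourhood of $J_b$. For $s=\pm1$, define $T_{b,s}$ like $T_n^\circ$, but with the supremum restricted to $S\cap(J_b\times\{s\})$. An empty supremum is $-\infty$. Then $T_n^\circ=\max_{b,s}T_{b,s}$. Let $\mathcal G$ be the set of error vectors that satisfy \eqref{e:mod} and
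\[
\Big|\sum_{z_i\in J_b^+}\e_i^\circ/\sigma_i^2\Big|\le\sqrt{nLh}\,\log n\qquad\text{for all }b.
\]
Gaussian tail bounds give $\pr(\mathcal G)\to1$.

Fix an integer $k$, and put $t_j=(5C_0^2)^j\delta$ for $j=1,\dots,k$. Let $\Theta_{b,s,j}$ be the map that adds $st_jh^2$ to each error with $z_i\in J_b^+$. We claim that, for large $n$ and $\e^\circ\in\mathcal G$, this map changes $h^{-2}\rho(x)f^\circ(x)$ by
\begin{equation}\label{e:shift}
\begin{cases}
s\rho(x)t_j+o(\delta),& x\in J_b\cap J,\\
o(\delta),& x\in J\text{ at distance more than }4Lh\text{ from }J_b,
\end{cases}
\end{equation}
uniformly in $\e^\circ,b,s,j$ and $x$. Indeed, the shifted responses correspond to each of the two controlled inputs
\[
\big(f+st_jh^2,\ Q^\circ,\ \mu^\circ-st_jh^2\mathbf 1_{(J_b^+)^c}Q^\circ\big),\qquad
\big(f,\ Q^\circ,\ \mu^\circ+st_jh^2\mathbf 1_{J_b^+}Q^\circ\big).
\]
Use the first input for the first case of \eqref{e:shift}, and the second input for the second case. Its noise measure then equals $\mu^\circ$ on $[x-2Lh,x+2Lh]$, and Lemma~\ref{l:stab} proves the claim.

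Fix $y$, and let $\mathcal E_{b,s}=\mathcal G\cap\{T_n^\circ=T_{b,s},\ |T_n^\circ-y|\le\delta\}$. By \eqref{e:shift}, every vector in $\Theta_{b,s,j}(\mathcal E_{b,s})$ satisfies
\[
T_{b,s}\in[\,y+t_j/C_0-2\delta,\ y+C_0t_j+2\delta\,],\qquad
T_{b',s'}\le y+2\delta\quad\text{whenever }|b'-b|\ge6 .
\]
The $k$ intervals on the left are disjoint and lie strictly above $y+2\delta$. Suppose that a vector belongs to several of the sets $\Theta_{b,s,j}(\mathcal E_{b,s})$. Any two of the indices $b$ then differ by at most five, and $(b,s)$ determines $j$. So no vector belongs to more than $12$ of these sets.

On $\mathcal G$, the shift changes the logarithm of the normal density by at most
\[
C\big(t_kh^2\sqrt{nLh}\,\log n+t_k^2h^4nLh\big)=C\big(t_k\sqrt L\log n+t_k^2L\big)\to0,
\]
where we used $nh^5=1$. Hence $\pr\{\Theta_{b,s,j}(\mathcal E_{b,s})\}\ge\pr(\mathcal E_{b,s})/2$ for large $n$. Summing over $b,s,j$ gives $k\sum_{b,s}\pr(\mathcal E_{b,s})\le24$. Thus
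\[
\sup_y\pr(|T_n^\circ-y|\le\delta)\le24/k+\pr(\mathcal G^c).
\]
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}(i) and (iii)]
Lemma~\ref{l:couple} applies to $\xi_i=\e_i$, with $\mathcal F$ generated by the regressors. The input $(f,P_n,\mu_\e)$ is therefore controlled with probability tending to one, which proves (i). On every compact subinterval of the interior of $N$, Lemma~\ref{l:stab} gives
\begin{equation}\label{e:first}
\sup|\hat f-f^\circ|=O_p(h^2L^{-1}\log n).
\end{equation}
Hence $\pr(|T_n-T_n^\circ|>\delta)\to0$, and (iii) follows from (ii).
\end{proof}

\section{On proofs for the bootstrap}\label{a:boot}

A crude global rate is needed for the residuals.

\begin{lem}\label{l:glob}
Let $e=\hat f-f$. Then $\int e^2dP_n\le\int e\,d\mu_\e=O_p(n^{-1/3})$. The same holds for $f^\circ$, with $Q^\circ$ and $\mu^\circ$.
\end{lem}

\begin{proof}
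The inequality is the projection property of the LSE. Put $E^2=\int e^2dP_n$, and let $g$ be $\hat f$ truncated at $\pm K$, where $K=n^{1/6}$. The variation of $g-f$ is $O(K)$, so $\int(g-f)\,d\mu_\e=O_p(Kn^{-1/2})$.

For large $n$, the difference $\hat f-g$ is bounded by $|e|$ and vanishes unless $|e|\ge K/2$. The latter set has $P_n$-measure at most $4E^2/K^2$. H\"older's inequality with exponents $2,4,4$ and (A2) now give
\[
E^2\le\int e\,d\mu_\e\le O_p(1)\big(n^{-1/3}+E^{3/2}n^{-1/12}\big).
\]
This implies both claims. The proof for $f^\circ$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boot}]
Shrink $N$ so that (P) holds on it, and take $\kappa<c_0/6$. Expanding the criteria shows that $\hat f^*=\fit(\tilde f,Q^*,\mu_\xi)$, where
\[
(Q^*,\xi_i)=\Big(n^{-1}\sum_jM_j\delta_{X_j},\ (M_i-1)\tilde\e_i\Big)\ \text{ for the PB},\qquad
(Q^*,\xi_i)=(P_n,\e_i^*)\ \text{ for the RB}.
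\]
In both cases $\|Q^*-P\|=O_p(n^{-1/2})$. Given the data, the $\xi_i$ are independent and centred; for the PB, this is the effect of subtracting $\hat U$. We check the other hypotheses of Lemma~\ref{l:couple}, with $\mathcal F$ generated by the data.

For the PB, the first two hypotheses follow from (A2) and (P). With $r=f-\tilde f$, we have $v_i=\e_i^2+2\e_ir(X_i)+r(X_i)^2$. Since $\eo\e^4<\infty$, we have $\|\mu_{\e^2}-\sigma^2P\|=O_p(n^{-1/2})$. The cross term contributes $O_p(n^{-1/2})$ to $\|\mu_v-\sigma^2P\|_N$, because $r$ has supremum and variation $O_p(1)$ on $N$. The last term contributes at most $\sup_Nr^2=O_p(n^{-1/4})$.

For the RB, Lemma~\ref{l:glob} gives $v_i=n^{-1}\sum_j\{\e_j-e(X_j)\}^2=\sigma^2+O_p(n^{-1/3})$, where $e=\hat f-f$. It also gives $\max_j|e(X_j)|=O_p(n^{1/3})$, and hence $\int|e|^3dP_n=O_p(1)$. The hypotheses again hold.

We obtain a copy of $\mu^\circ$ independent of the data. The inputs $(\tilde f,Q^*,\mu_\xi)$ and $(f,Q^\circ,\mu^\circ)$ are controlled, and $\sup_N|\tilde f''-f''|=o_p(L^{-6})$. Lemma~\ref{l:stab} yields
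\[
\sup_J\big|(\hat f^*-\tilde f)-(f^\circ-f)\big|=o_p(h^2\delta).
\]
As $T_n^\circ$ is independent of the data,
\[
\sup_y|\pr^*(T_n^*\le y)-\pr(T_n^\circ\le y)|\le\sup_y\pr(|T_n^\circ-y|\le\delta)+\pr^*(|T_n^*-T_n^\circ|>\delta).
\]
The first term tends to zero by Theorem~\ref{t:gauss}(ii), and the second has expectation tending to zero. Theorem~\ref{t:gauss}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:band}]
Let $H_n$ be the distribution function of $T_n$. Its largest jump tends to zero by Theorem~\ref{t:gauss}(ii) and (iii). For each small $\eta>0$, Theorem~\ref{t:boot} shows that
\[
H_n^{-1}(1-\alpha-\eta)\le\hat c\le H_n^{-1}(1-\alpha+\eta)
\]
with probability tending to one. Hence $\pr(T_n\le\hat c)\to1-\alpha$. The bound on the width follows from Theorem~\ref{t:gauss}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fail}]
For $y\in\R^n$, let $\Pi y$ be the LSE from $(z_i,y_i)$, viewed also as a vector of fitted values. Put $\Phi(y)=y$ in case (a) and $\Phi(y)=\Pi y$ in case (b). In both cases $\Phi$ is $1$-Lipschitz for the Euclidean norm. Let $\e^{\circ\circ}$ be an independent copy of $\e^\circ$, with associated measure $\mu^{\circ\circ}$. Define $\mathcal L(y)$ as the law of
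\[
h^{-2}\big[\Pi\{\Phi(y)+\e^{\circ\circ}\}(x_0)-\Pi y(x_0)\big].
\]

\emph{Step 1: reduction to the Gaussian model.} Couple the data with $y^\circ$ as in \eqref{e:first}. We show that the L\'evy distance between the bootstrap law of $T_n^\dagger$ and $\mathcal L(y^\circ)$ tends to zero in probability. Below, Lemma~\ref{l:couple} is applied with $\mathcal F$ generated by the data and $y^\circ$. By \eqref{e:first}, it suffices to couple the refitted value at $x_0$ with $\Pi\{\Phi(y^\circ)+\e^{\circ\circ}\}(x_0)$ up to $o_p(h^2)$.

In case (a), let $Q^*=n^{-1}\sum_iM_i\delta_{X_i}$ and $\xi_i=(M_i-1)\e_i$. Then $\|Q^*-P\|=O_p(n^{-1/2})$ and
\[
\hat f^*_{naive}=\fit(f,Q^*,\mu_\e+\mu_\xi).
\]
For i.i.d.\ weights, Lemma~\ref{l:couple} couples $\mu_\xi$ with $\mu^{\circ\circ}$. For multinomial weights, first replace the number $n$ of draws by an independent Poisson variable with mean $n$, which makes the weights i.i.d.\ Poisson. This adds or removes $O_p(n^{1/2})$ draws. Their contribution to $n\mu_\xi(I)$ has conditional mean $O_p(1)$ and fluctuation $O_p(n^{1/4})$, uniformly in $I$, by the maximal inequality for VC classes \cite[Theorem~2.14.1]{VW}. So $\mu_\xi$ changes by $O_p(n^{-3/4})$ in the norm $\|\cdot\|$, and the conclusions of Lemma~\ref{l:couple} persist. Lemma~\ref{l:stab} now compares $\hat f^*_{naive}$ with $\fit(f,Q^\circ,\mu^\circ+\mu^{\circ\circ})$, as required.

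In case (b), shrink $N$ so that \eqref{e:first} holds on it. We may also assume that $\hat f-f$ and $f^\circ-f$ are $O_p(G_n^2)$ and satisfy \eqref{e:tame} there. Take $Q^*$ and $\xi_i$ from the proof of Theorem~\ref{t:boot}, with $\tilde f=\hat f$. The verification of Lemma~\ref{l:couple} given there remains valid, since the residual sum of squares is at most $\sum_i\e_i^2$. The fits to be compared are
\[
\fit\big(f,\ Q^*,\ \mu_\xi+(\hat f-f)Q^*\big)\qquad\text{and}\qquad\fit\big(f,\ Q^\circ,\ \mu^{\circ\circ}+(f^\circ-f)Q^\circ\big).
\]
Both inputs are controlled. For the first bound in \eqref{e:ctrl}, use Lemma~\ref{l:glob} and $\eo^*Q^*=P_n$. Their noise measures differ by
\[
\mu_\xi-\mu^{\circ\circ}+(\hat f-f)(Q^*-Q^\circ)+(\hat f-f^\circ)Q^\circ .
\]
Put $L_1=L^{1/8}$. On $I=[x_0-2L_1h,x_0+2L_1h]$, the norm $\|\cdot\|_I$ of this difference is
\[
h^3\,O_p\big(n^{-1/50}+L_1n^{-1/5}\log n+L_1L^{-1}\log n\big)=o_p(h^3L_1^{-6}).
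\]
Lemma~\ref{l:stab}, with $L_1$ in place of $L$, finishes this step.

\emph{Step 2: the consequence of consistency.} Kolmogorov's inequality on dyadic intervals shows that, for $\mu=\mu_\e$ or $\mu=\mu^\circ$, any $\theta>0$ and $K\ge1$,
\begin{equation}\label{e:dyad}
\pr\big(\|\mu\|_{[x_0-r,x_0+r]}>\theta r^3\text{ for some }r\ge Kh\big)\le C\theta^{-2}\sum_{j\ge0}\frac{2^jKh}{n(2^jKh)^6}\le C\theta^{-2}K^{-5}.
\end{equation}
Lemma~\ref{l:apriori} with $G=Kh$ shows that $T_n$ is tight. Suppose that the bootstrap is consistent along a subsequence. Along a further subsequence, $T_n$ converges in law, with limit distribution function $H$ say. By Step~1, $\mathcal L(y^\circ)$ converges weakly to $H$ in probability. We work along this subsequence.

\emph{Step 3: two nearby samples.} Fix $\eta>0$. Choose a smooth function $\chi$ supported in $[-1,1]$, with $\chi(0)=1$ and $\int\chi^2\le\eta^2$. Choose a smooth, even, compactly supported function $m$ such that
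\[
\int m=0,\qquad m\ge-f''(x_0)/2\ \text{ on }\R,\qquad m\ge\sup|\chi''|\ \text{ on }[-1,1].
\]
This is possible by spreading the negative part of $m$ over a long interval. Then $m=\psi_0''$ for a compactly supported $\psi_0$. Put $\psi_1=\psi_0+\chi$ and, for $j=0,1$,
\[
F_j(x)=f(x)+h^2\psi_j\{(x-x_0)/h\},\qquad y^j=\big(F_j(z_i)+\e_i^\circ\big)_{i\le n}.
\]
For large $n$, both $F_j$ are convex and satisfy the conditions of Lemma~\ref{l:apriori} at $x_0$, with constants that do not depend on $n$. Since $\sum_i(F_j-f)^2(z_i)=O(nh^5)=O(1)$, the law of $y^j$ is contiguous to that of $y^\circ$. Hence $\mathcal L(y^0)$ and $\mathcal L(y^1)$ also converge to $H$ in probability.

Let $\theta$ and $C$ be the constants of Lemma~\ref{l:apriori} for $F_0$ and $F_1$, and choose $\gamma>0$ with $C\gamma^2\le1/4$. Let $\mathcal E$ be the event that $\mu^\circ$ satisfies \eqref{e:noise} at $x_0$ with $G=\gamma h$. We claim that $\liminf\pr(\mathcal E)>0$.

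To prove this, split $\mu^\circ$ into its independent restrictions to $[x_0-Kh,x_0+Kh]$ and to the complement. The bound \eqref{e:dyad} also applies to the outer part. So, for large $K$, the outer part satisfies \eqref{e:noise} with $\theta/2$ with probability at least $1/2$. The inner part has norm at most $\theta(\gamma h)^3/2$ if $B$ oscillates by at most $(\theta\gamma^3/2)\sqrt{nh}$ over a given time interval of length $O(nh)$. By Brownian scaling, this has probability bounded away from zero. The claim follows.

On $\mathcal E$, Lemma~\ref{l:apriori} gives $|\Pi y^j(x_0)-F_j(x_0)|\le h^2/4$. As $F_1(x_0)-F_0(x_0)=h^2$,
\begin{equation}\label{e:jump}
\Pi y^1(x_0)-\Pi y^0(x_0)\ge h^2/2 .
\end{equation}
On the other hand,
\[
|\Phi(y^1)-\Phi(y^0)|^2\le|y^1-y^0|^2=h^4\sum_i\chi^2\{(z_i-x_0)/h\}\le2C_0\eta^2
\]
for large $n$. Given $\e^\circ$, the normal laws of $\Phi(y^0)+\e^{\circ\circ}$ and $\Phi(y^1)+\e^{\circ\circ}$ are therefore within $C_2\eta$ in total variation, where $C_2$ depends only on $C_0$. Together with \eqref{e:jump}, this shows that on $\mathcal E$
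\[
\mathcal L(y^0)(-\infty,t]\le\mathcal L(y^1)(-\infty,t-\tfrac12]+C_2\eta\qquad\text{for all }t.
\]
Since $\pr(\mathcal E)$ stays away from zero, we obtain $H(t)\le H(t-\frac12)+C_2\eta$ whenever $t$ and $t-\frac12$ are continuity points of $H$. As $\eta$ is arbitrary, $H(t)=H(t-\frac12)$ for almost every $t$. No distribution function has this property.
\end{proof}

\section{Proof of Example~\ref{x:pilot}}\label{a:eg}

Convolution with $K$ and extension by tangents both preserve convexity. Let $\gamma$ be the H\"older exponent of $f''$. Apply Theorem~\ref{t:gauss}(i) on a slightly larger interval than the one on which the convolution is used. On the latter interval we get
\[
\sup|\tilde f-f|=O_p(b^2+G_n^2),\qquad \sup|\tilde f''-f''|=O_p(b^\gamma+b^{-2}G_n^2).
\]
For $1/16\le\beta<1/5$, these are the rates required in (P). The values and slopes of $\tilde f$ at the two endpoints are $O_p(1)$, so the extension is $O_p(1)$ on $[0,1]$. \qed

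\end{document}
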